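# The analytic subvarieties of LVMB and complex moment-angle manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the analytic subvarieties of every compact complex manifold with a maximal torus action. This covers all LVMB manifolds and all complex moment-angle manifolds, with no genericity or polytopality assumption. Each subvariety is built from a rational subspace and a logarithmic 1-form on a projective manifold, subject to an explicit condition on the residues. We deduce an exact criterion for the absence of subvarieties and extend the finiteness theorem of Panov, Ustinovskiy and Verbitsky to all fans. We also determine the field of meromorphic functions in all cases.

## 1. Introduction

### 1.1. The manifolds

Let $L$ be a lattice of rank $n$, and put $\mathfrak t=L\otimes\mathbb R$ and $\mathbb T=\mathfrak t_{\mathbb C}/L\cong(\mathbb C^*)^n$. Let $\Sigma$ be a finite nonsingular fan in $\mathfrak t$, with support $|\Sigma|$ and toric variety $X_\Sigma$. Let $\mathfrak h\subset\mathfrak t_{\mathbb C}$ be a complex subspace of dimension $m$ such that:

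- the map $\operatorname{Im}:\mathfrak h\to\mathfrak t$ is injective, with image denoted $\mathfrak r$;
- the projection $q:\mathfrak t\to\mathfrak t/\mathfrak r$ restricts to a bijection $|\Sigma|\to\mathfrak t/\mathfrak r$.

The image $H\cong\mathbb C^m$ of $\mathfrak h$ in $\mathbb T$ acts freely and properly on $X_\Sigma$, and
$$M=X_\Sigma/H$$
is a compact complex manifold of dimension $n-m$. By Ishida [Is], these are exactly the compact connected complex manifolds with a maximal torus action. *Complex moment-angle manifolds* are those for which $X_\Sigma$ is a toric open subset of $\mathbb C^n$. *LVMB manifolds* [Me, Bo] are those for which it is a toric open subset of $\mathbb P^n$.

The group $G=\mathbb T/H$ is the open orbit of $M$. We have $G=\mathfrak g/L$ with $\mathfrak g=\mathfrak t_{\mathbb C}/\mathfrak h$. The space $\mathfrak t$ embeds in $\mathfrak g$, and there $\mathfrak r=\mathfrak t\cap i\mathfrak t$ is a complex subspace. The orbits of $\exp\mathfrak r$ are the leaves of the *canonical foliation*.

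A *subvariety* is an irreducible closed analytic subset. Each orbit closure $M_\sigma$, $\sigma\in\Sigma$, is a manifold of the same kind, defined by the star of $\sigma$ and the image of $\mathfrak h$. Every subvariety lies in some $M_\sigma$ and meets its open orbit. So it suffices to classify the subvarieties that meet $G$.

### 1.2. Previous results

The subvarieties are classically understood for toric varieties (Chow), complex tori [Ue, §10] and Hopf manifolds [Ka]. For LVM manifolds the problem goes back to Loeb–Nicolau [LN] and Meersseman [Me].

The strongest general result I know is due to Panov, Ustinovskiy and Verbitsky [PUV, Theorem 4.18 and its corollary]. They show that the positive-dimensional subvarieties of a moment-angle manifold are orbit closures, under two assumptions:

- the complex structure is *generic*;
- the fan $q(\Sigma)$ is *weakly normal*, that is, it subdivides the normal fan of a polytope.

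Under the second assumption they also show that subvarieties of Fujiki class $\mathcal C$ lie in leaves. Without it they treat only divisors, for generic structures. Ustinovskiy [Us, §5] applies their method to maximal torus actions, for general structures with $q(\Sigma)$ normal. The assumption on the fan supplies a transverse Kähler form. It fails, for example, for the fans of [FP] and their small perturbations.

For special complex structures, Thiella [Th] recently determined the meromorphic functions on LVMB manifolds with $h^{1,0}=0$: they are rational functions of the $H$-invariant Laurent monomials. He does not consider subvarieties.

### 1.3. New results

Call a subspace $W\subset\mathfrak t$ **complex-rational** if it is rational and $W\cap\mathfrak r$ is a complex subspace of $\mathfrak r$. The image $G_W$ in $G$ of the subtorus $\mathbb T_W=W_{\mathbb C}/(L\cap W)$ is then closed (§2). Let $\pi_W:G\to G/G_W$ be the projection, and put
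$$C_W=\{x\in\mathfrak t:\ x+W\subset|\Sigma|+(W\cap\mathfrak r)\}.$$
This set is closed, and is invariant under positive scalars and under translation by $W$. For example, $C_0=|\Sigma|$, and $C_W=\mathfrak t$ when $W\supset\mathfrak r$. Call a complex-rational subspace $W$ **admissible** if $0\in C_W$.

Let $Z$ be a connected complex manifold and $B=\bigcup B_j$ a simple normal crossing (snc) divisor, possibly empty. Let $S\subset G$ be a closed connected complex subgroup with Lie algebra $\mathfrak s$. A holomorphic map $\phi:Z\setminus B\to G/S$ is **logarithmic** if the $\mathfrak g/\mathfrak s$-valued 1-form $d\phi$ has at most logarithmic poles along $B$. Its period around $B_j$ is represented by a vector $a_j\in L$, unique modulo $L\cap\mathfrak s$.

For $S=G_W$, call $\phi$ **compatible** if it is logarithmic and
$$\sum_{j\in I}\mathbb R_{\ge0}\,a_j\subset C_W\qquad\text{whenever}\quad\bigcap_{j\in I}B_j\neq\emptyset. \tag{$*$}$$
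The case $I=\emptyset$ is included, and says that $W$ is admissible.

**Theorem A (classification).**

1. *Let $W$ be complex-rational, $Z$ projective, and $\phi:Z\setminus B\to G/G_W$ compatible. Then the closure $Y(W,\phi)$ of $\pi_W^{-1}(\phi(Z\setminus B))$ in $M$ is a subvariety of dimension $\dim G_W+\operatorname{rank}\phi$.*
2. *Every subvariety $Y$ meeting $G$ has this form, with $\phi$ injective and $Z$ an algebraic reduction of $Y$. Here $G_W$ is the group of all $g\in G$ that preserve $Y$ and fix every meromorphic function on $Y$.*

We write $W(Y)$ for the subspace in (2). The algebraic dimension of $Y$ is thus $\dim Y-\dim G_{W(Y)}$. Up to translation, giving $\phi$ amounts to giving a closed algebraic logarithmic 1-form on $Z$ whose periods lie in $L/(L\cap W)$.

Call $\Sigma$ **pointed** if its ray generators satisfy no nontrivial linear relation with nonnegative coefficients. This holds for moment-angle manifolds and all their orbit closures.

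**Theorem B (exact criterion).** *Let $\dim M\ge2$. There is no subvariety $Y$ meeting $G$ with $0<\dim Y<\dim M$ if and only if all of the following hold:*

- *(i) the only admissible subspaces are $0$ and $\mathfrak t$;*
- *(ii) $\Sigma$ is pointed;*
- *(iii) $M$ is not an abelian variety.*

*Hence $M$ has finitely many positive-dimensional subvarieties if and only if every orbit closure of dimension at least $2$ satisfies (i)–(iii).*

Call $\mathfrak h$ **generic** if every rational subspace $W$, of codimension $c$, satisfies
$$\dim_{\mathbb R}(W\cap\mathfrak r)=\max(0,2m-c),\qquad \dim_{\mathbb C}(W_{\mathbb C}\cap\mathfrak h)=\max(0,m-c),$$
and if, when $m\ge2$, no closed orbit is an abelian variety. (The closed orbits are complex tori of dimension $m$.) For fixed $\Sigma$, the allowed subspaces $\mathfrak h$ form an open subset of a Grassmannian. Genericity removes countably many nowhere dense real-analytic subsets from it.

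**Theorem C (generic structures, arbitrary fans).** *Let $\mathfrak h$ be generic.*

1. *Every proper subvariety meeting $G$ is Moishezon.*
2. *If $M$ is a moment-angle manifold, every positive-dimensional subvariety is an orbit closure.*
3. *Let $M$ be an LVMB manifold with $m\ge2$, and let $\delta$ be the codimension of $\mathbb P^n\setminus X_\Sigma$. The dimensions of the proper subvarieties meeting $G$ are exactly $0,1,\dots,\delta-1$.*

Part (2) removes weak normality from the theorem of [PUV]. Lemma 4 removes it from their result on class $\mathcal C$.

Finally we compute $W(M)$. Let $W_1$ be the smallest complex-rational subspace containing $|\Sigma|$ such that $A=G/G_{W_1}$ is an abelian variety, possibly a point. Its existence is checked in §6. Let $W_0$ be the smallest rational subspace containing $W_1\cap\mathfrak r$.

**Theorem D.** *Every hypersurface of $M$ is $G_{W_0}$-invariant. The field $\mathbb C(M)$ of meromorphic functions is purely transcendental over $\mathbb C(A)$, of degree $\dim W_1-\dim W_0$.*

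If $h^{1,0}(M)=0$, then $A$ is a point, and for LVMB manifolds this is Thiella's theorem. Theorem D removes that hypothesis.

### 1.4. Method

Part of our argument has a parallel in [Th]. On the toric cover, Thiella reduces a meromorphic function to monomials, up to units. He then controls the exponents by an asymptotic cone argument that rests on the completeness of $q(\Sigma)$. The outcome is that the fibres of the algebraic reduction of $M$ are closures of cosets of a rational subgroup.

We show that the same holds for every subvariety. In higher codimension there are no global equations to expand, and our analogous steps concern local parametrisations, in the cocharacter lattice rather than the character lattice (Lemmas 1 and 2).

The other ingredients also have precedents. The jet argument in §4.2 follows Dumitrescu [Du], and a first-order version appears in [PUV]. Condition $(*)$ and Lemma 2 are close in spirit to Bergman's logarithmic limit sets [Be] and Tevelev's properness criterion [Te]. The averaging in §6 is the classical argument for divisors on complex tori [We].

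We use freely Remmert's proper mapping theorem, Chow's theorem and Hironaka's resolution of singularities. "Zariski open" means the complement of a closed analytic subset. The closure of a Zariski open subset of an analytic set is a union of irreducible components, hence analytic.

## 2. Preliminaries

We write groups multiplicatively, and use the same symbol for an element of $\mathbb T$ and its image in $G$. For $a\in L$, let $z\mapsto z^a$ be the corresponding homomorphism $\mathbb C^*\to\mathbb T$.

Define $\operatorname{Log}:\mathbb T\to\mathfrak t$ by $x+iy\mapsto2\pi y$, so that $\operatorname{Log}z^a=-(\log|z|)\,a$. It maps $H$ isomorphically onto $\mathfrak r$. It therefore induces a homomorphism
$$\ell:G\to\mathfrak t/\mathfrak r,$$
whose kernel is the compact torus $T=\mathfrak t/L$.

Let $W$ be complex-rational. Put $\mathfrak g_W=W+iW\subset\mathfrak g$ and $H_W=H\cap\mathbb T_W$. Then
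$$\mathfrak g_W\cap\mathfrak t=W,\qquad \operatorname{Log}H_W=W\cap\mathfrak r,\qquad \dim_{\mathbb R}(W\cap\mathfrak r)=2\dim_{\mathbb C}(W_{\mathbb C}\cap\mathfrak h). \tag{1}$$
Indeed, if $w,w'\in W$ and $w+iw'\in\mathfrak t$ in $\mathfrak g$, then $w'\in W\cap\mathfrak r$, so $iw'\in W$. This proves the first identity. If $x+iy\in\mathfrak h$ with $x\in\mathfrak t$ and $y\in W$, then $x=-iy$ in $\mathfrak g$, so $x\in W$. This proves the other two.

By the first identity, the image of $L$ in $\mathfrak g/\mathfrak g_W$ is discrete, so $G_W$ is closed. Directly from the definition of $C_W$,
$$x\in C_W\iff q(x+W)=q\big((x+W)\cap|\Sigma|\big). \tag{2}$$

We also need two elementary facts.

**(F1)** A compact connected complex subgroup of $G$ lies in $T$. Its Lie algebra is therefore a rational complex subspace of $\mathfrak r$, and so is admissible.

**(F2)** Up to translation, a holomorphic map from a compact connected Kähler manifold $Z$ to $G$ factors through a homomorphism $\operatorname{Alb}(Z)\to G$. Indeed, pulling back invariant forms gives a linear map $H^0(Z,\Omega^1)^*\to\mathfrak g$ that sends $H_1(Z,\mathbb Z)$ into $L$.

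**Lemma 1 (monomials times units).** *Let $U$ be a polydisc centred at $0$, and let $B=\{z_1\cdots z_k=0\}$.*

*(a) Let $f:U\to M$ be holomorphic with $f(U\setminus B)\subset G$. After shrinking $U$,*
$$f(z)=u(z)\,z_1^{b_1}\cdots z_k^{b_k}\quad\text{on }U\setminus B,$$
*where $u:U\to\mathbb T$ is holomorphic and the $b_j\in L$ all lie in one cone of $\Sigma$. In particular, $f|_{U\setminus B}$ is logarithmic.*

*(b) Let $\phi:U\setminus B\to G/S$ be logarithmic, with periods represented by $a_j\in L$. Then $\phi(z)=u(z)\,z_1^{a_1}\cdots z_k^{a_k}\,S$ for some holomorphic $u:U\to\mathbb T$.*

*Proof.* (a) Near $0$, lift $f$ to a toric chart $\mathbb C^s\times(\mathbb C^*)^{n-s}$ of $X_\Sigma$, associated with a cone $\sigma$. Each coordinate of the lift vanishes only within $B$, so it is a unit times a monomial. The exponents are nonnegative for the first $s$ coordinates and zero for the others. This means $b_j\in\sigma$.

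(b) The form $d\phi$ is closed, so its residues are constant. Hence
$$d\phi-\frac1{2\pi i}\sum_j a_j\frac{dz_j}{z_j}$$
is a closed holomorphic $\mathfrak g/\mathfrak s$-valued form on $U$. Integrate it and lift the primitive to $\mathfrak t_{\mathbb C}$. ∎

## 3. The asymptotic cone lemma

Let $\Delta$ be the unit disc and $\Delta^*=\Delta\setminus\{0\}$.

**Lemma 2.** *Let $S\subset G$ be a closed connected complex subgroup, let $a\in L$, and let $c:\Delta\to G$ be holomorphic. Suppose that the closure $F$ of*
$$F^0=\{(t,\;c(t)\,t^a s):\ t\in\Delta^*,\ s\in S\}$$
*in $\Delta\times M$ is analytic. Then $W=\mathfrak s\cap\mathfrak t$ is complex-rational, $S=G_W$, and $a\in C_W$.*

*Proof.* The space $W$ is rational because it is the Lie algebra of the closed subgroup $S\cap T$ of $T$. The space $W\cap\mathfrak r=\mathfrak s\cap\mathfrak r$ is complex. Clearly $G_W\subset S$. Applying the automorphism $(t,x)\mapsto(t,c(t)^{-1}x)$, we may assume $c=1$.

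Put
$$Q=\{(\tau,q(x)):\ \tau\ge0,\ x\in|\Sigma|,\ x-\tau a\in W\}\subset\mathbb R\times\mathfrak t/\mathfrak r.$$
This is a finite union of polyhedral cones, so it is closed. We claim that the points
$$\big(-\log|t|,\ \ell(g)\big),\qquad (t,g)\in F^0,\quad |t|\le\tfrac12, \tag{3}$$
stay within bounded distance of $Q$.

The set $F^0=F\cap(\Delta^*\times G)$ is smooth and Zariski open in $F$. Over a neighbourhood of $\{|t|\le\frac12\}$, take a resolution of $F$ that is an isomorphism over $F^0$ and in which the complement of $F^0$ is an snc divisor. Since $M$ is compact, the part lying over $\{|t|\le\frac12\}$ is compact.

By Lemma 1(a), this part is covered by finitely many polydiscs of radii less than $1$, on each of which the complement of $F^0$ is $\{z_1\cdots z_k=0\}$ and
$$t=v(z)\prod_j z_j^{e_j},\qquad g=u(z)\prod_j z_j^{b_j}.$$
Here $e_j\ge0$, the $b_j$ lie in one cone of $\Sigma$, and $\log|v|$ and $\operatorname{Log}u$ are bounded.

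The map $g\,t^{-a}$ takes values in $S$. Its period $b_j-e_ja$ around $z_j=0$ therefore lies in $\mathfrak s\cap L\subset W$. It follows that
$$\sum_j(-\log|z_j|)\,\big(e_j,q(b_j)\big)\in Q.$$
This point differs from (3) by a bounded amount, which proves the claim.

Now pass to asymptotic cones. The image $\ell(S)$ is a linear subspace of $\mathfrak t/\mathfrak r$. For $\xi\in\ell(S)$ and $\tau\ge\log2$, the point $\tau\,(1,q(a)+\xi)$ has the form (3). Dividing by $\tau$ and letting $\tau\to\infty$ gives $(1,q(a)+\xi)\in Q$. Thus
$$q(a)+\ell(S)\ \subset\ q\big((a+W)\cap|\Sigma|\big)\ \subset\ q(a)+q(W)\ \subset\ q(a)+\ell(S),$$
where the last inclusion holds because $q(W)=\ell(G_W)$.

All these sets are therefore equal, and (2) gives $a\in C_W$. Moreover, the restrictions of $d\ell$ to $\mathfrak g_W\subset\mathfrak s$ have the same kernel $W$ and the same image $q(W)$. Hence $\mathfrak g_W=\mathfrak s$. ∎

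## 4. Proof of Theorem A

### 4.1. Compatible maps give subvarieties

Put
$$\Gamma^0=\{(z,g)\in(Z\setminus B)\times G:\ \pi_W(g)=\phi(z)\}.$$
This is a connected closed submanifold of $(Z\setminus B)\times G$. Let $\Gamma$ be its closure in $Z\times M$.

It suffices to show that $\Gamma$ is analytic. It is then compact and irreducible, so its projection $Y(W,\phi)$ to $M$ is a subvariety. The dimension of this subvariety is the generic rank of $\Gamma^0\to G$, which is $\dim G_W+\operatorname{rank}\phi$.

The question is local on $Z$. Work on a unit polydisc $U$ with $B\cap U=\{z_1\cdots z_k=0\}$. By Lemma 1(b), after applying the automorphism $(z,x)\mapsto(z,u(z)^{-1}x)$ of $U\times M$, we may assume
$$\phi(z)=z^aG_W,\qquad z^a:=z_1^{a_1}\cdots z_k^{a_k}.$$
Let $V\subset U\times X_\Sigma$ be the closure of
$$V^0=\{(z,z^a\lambda):\ z\in U\setminus B,\ \lambda\in\mathbb T_W\}.$$
It is the restriction to $U$ of an algebraic subvariety of $\mathbb C^{\dim Z}\times X_\Sigma$, so it is analytic. It is also $H_W$-invariant. Since $H_W$ acts freely and properly, $V/H_W$ is a closed analytic subset of the manifold $U\times(X_\Sigma/H_W)$.

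We show that $V/H_W$ is proper over $U$. The closure $K$ of $\operatorname{Log}^{-1}(|\Sigma|)$ in $X_\Sigma$ is compact, being the union of the sets $\overline\Delta{}^{\,s}\times(S^1)^{n-s}$ in the toric charts. For $(z,x)\in V^0$, condition $(*)$ gives
$$\operatorname{Log}x\ \in\ \sum_j\mathbb R_{\ge0}a_j+W\ \subset\ |\Sigma|+(W\cap\mathfrak r).$$
By (1), this implies $x\in H_WK$. So $V/H_W$ lies in the product of $U$ with the compact image of $K$, which proves properness.

The natural map $V/H_W\to U\times M$ is therefore proper. Its image is closed and analytic, and contains $\Gamma^0|_U$ as a dense subset. This image is $\Gamma|_U$, which proves part (1).

### 4.2. Every subvariety arises in this way

Let $Y$ be a subvariety of dimension $p$ meeting $G$. Take an algebraic reduction [Ue, §3]. This consists of a modification $\nu:\widetilde Y\to Y$ with $\widetilde Y$ smooth, and a holomorphic surjection $\alpha:\widetilde Y\to Z$ with connected fibres onto a projective manifold, such that
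$$\alpha^*\mathbb C(Z)=\mathbb C(\widetilde Y)=\mathbb C(Y).$$
We may assume that $\nu^{-1}(M\setminus G)$ is an snc divisor. Put
$$\Gamma=(\alpha,\nu)(\widetilde Y)\subset Z\times M,\qquad S=\{g\in G:\ (\mathrm{id}\times g)\Gamma=\Gamma\}.$$
Thus $S$ is the group of elements that preserve $Y$ and fix its meromorphic functions.

Since $\Gamma$ is irreducible, the inclusion $(\mathrm{id}\times g)\Gamma\subset\Gamma$ already implies $g\in S$. So $S$ is the intersection of the analytic sets $\{g:(z,gy)\in\Gamma\}$ over all $(z,y)\in\Gamma$. It is therefore a closed complex Lie subgroup.

**Step 1. The general fibres of $\alpha$ are closures of cosets of $S$.**

Choose linear coordinates $x_1,\dots,x_{n-m}$ on $\mathfrak g$ such that $dx_1\wedge\dots\wedge dx_p$ does not vanish identically on $Y\cap G$. By Lemma 1(a), all the $dx_j$ pull back to meromorphic forms on $\widetilde Y$. Hence
$$dx_j=\sum_{i\le p}c_{ji}\,dx_i,\qquad df=\sum_{i\le p}(\partial_if)\,dx_i\quad\text{for } f\in\mathbb C(Y),$$
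where $c_{ji}\in\mathbb C(Y)$ and the $\partial_i$ are derivations of $\mathbb C(Y)=\mathbb C(Z)$.

Choose a nonempty affine open set $Z^\circ\subset Z$ whose coordinate ring $R$ contains the $c_{ji}$ and is stable under the $\partial_i$. To obtain one, start with any affine open set, and invert a common denominator of the $c_{ji}$ and of the derivatives of finitely many ring generators.

Choose a dense Zariski open subset $Y^\circ$ of the smooth locus of $Y\cap G$ such that:

- $\nu$ is an isomorphism over $Y^\circ$, so that we may regard $Y^\circ$ as a subset of $\widetilde Y$;
- $x_1,\dots,x_p$ are local coordinates at every point of $Y^\circ$;
- $\alpha(Y^\circ)\subset Z^\circ$.

Near $y\in Y^\circ$, expand the functions $x_j-x_j(y)$ for $j>p$, and all $f\in R$, as power series in the variables $x_i-x_i(y)$, $i\le p$. Every Taylor coefficient is the value at $\alpha(y)$ of an element of $R$ that does not depend on $y$.

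Suppose that $y,y'\in Y^\circ$ and $\alpha(y)=\alpha(y')=z$. Then all these series agree at $y$ and $y'$. So translation by $y'y^{-1}$ carries the germ of $\Gamma$ at $(z,y)$ onto its germ at $(z,y')$. Since $\Gamma$ is irreducible, $y'y^{-1}\in S$.

Let $Z'\subset Z^\circ$ be a dense Zariski open set over which $\alpha$ is a submersion and every fibre meets $Y^\circ$. For $z\in Z'$, the fibre $\Gamma_z=\nu(\alpha^{-1}(z))$ is irreducible and $S$-invariant. Its dense subset $\alpha^{-1}(z)\cap Y^\circ$ lies in one coset of $S$, and that coset is closed in $G$. Therefore $\Gamma_z\cap G$ is exactly one coset of $S$. In particular, $S$ is connected.

Denote this coset by $\phi(z)$. The map $\phi:Z'\to G/S$ is holomorphic, because $\alpha$ has local sections with values in $Y^\circ$. It is injective, because each coset $\phi(z)$ contains a point of $Y^\circ$, and such a point lies in only one fibre $\Gamma_z$.

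Blow up $Z$ outside $Z'$ so that $B=Z\setminus Z'$ becomes an snc divisor, and replace $\Gamma$ by its strict transform. Now $\Gamma$ is analytic, maps bimeromorphically onto $Y$, and has the dense smooth Zariski open subset
$$\Gamma^0=\Gamma\cap\big((Z\setminus B)\times G\big)=\{(z,g):\ gS=\phi(z)\}. \tag{4}$$

**Step 2. The map $\phi$ is logarithmic.**

Take a resolution $\widetilde\Gamma\to\Gamma$ that is an isomorphism over $\Gamma^0$ and for which $E=\widetilde\Gamma\setminus\Gamma^0$ is an snc divisor. Write $\alpha:\widetilde\Gamma\to Z$ again for the projection. By (4) and Lemma 1(a), the form $\alpha^*d\phi$ is logarithmic along $E$.

Each $B_j$ is dominated by a component of $E$. At a general point of that component, there are local coordinates in which
$$E=\{t_1=0\},\qquad B=\{z_1=0\},\qquad \alpha(t)=(t_1^e,t_2,\dots,t_r),\quad r=\dim Z.$$
Write $d\phi=h_1\,dz_1/z_1+\sum_{i\ge2}h_i\,dz_i$ away from $B$. Then
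$$\alpha^*d\phi=e\,(h_1\circ\alpha)\frac{dt_1}{t_1}+\sum_{i\ge2}(h_i\circ\alpha)\,dt_i.$$
So all the $h_i$ are locally bounded, and they extend holomorphically. Thus $d\phi$ is a section of the vector bundle $\Omega^1_Z(\log B)\otimes\mathfrak g/\mathfrak s$ outside an analytic set of codimension at least two. By Hartogs' theorem it is a section everywhere.

**Step 3. We have $S=G_W$, and $(*)$ holds.**

Suppose $\bigcap_{j\in I}B_j\ne\emptyset$. Choose a point lying on these components and no others. Take local coordinates there in which $I=\{1,\dots,k\}$ and $B_j=\{z_j=0\}$. For positive integers $m_1,\dots,m_k$, consider the arc
$$\gamma(t)=(t^{m_1},\dots,t^{m_k},0,\dots,0).$$
If $I=\emptyset$, the arc is constant. By Lemma 1(b),
$$\phi(\gamma(t))=c(t)\,t^aS,\qquad a=\sum_j m_ja_j,$$
with $c:\Delta\to G$ holomorphic.

The set $\{(t,x):(\gamma(t),x)\in\Gamma\}$ is analytic in $\Delta\times M$. By (4), its intersection with $\Delta^*\times G$ is the set $F^0$ of Lemma 2. Hence the closure of $F^0$ is analytic.

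Lemma 2 gives $S=G_W$ with $W=\mathfrak s\cap\mathfrak t$, and $\sum m_ja_j\in C_W$. Since $C_W$ is closed and invariant under positive scalars, $(*)$ follows. Finally, (4) shows that $Y=Y(W,\phi)$. This completes the proof of Theorem A. ∎

## 5. Proofs of Theorems B and C

**Lemma 3.** *Let $Y$ be a subvariety meeting $G$. If $W(Y)\cap\mathfrak r=0$, then $W(Y)=0$, so $Y$ is Moishezon.*

*Proof.* Put $W=W(Y)$ and use the presentation in Theorem A(2). By (1), $H_W$ is trivial, so $G_W\cong\mathbb T_W$. Suppose $W\neq0$, and choose a nontrivial character $\chi$ of this torus.

Fix the representatives $a_j\in L$. Lemma 1(b) gives an open cover $(U_\mu)$ of $Z$ and lifts $s_\mu=u_\mu z^a:U_\mu\setminus B\to G$ of $\phi$. Local equations of $B_j$ differ by units, so the ratios $s_\mu/s_{\mu'}$ extend holomorphically across $B$, with values in $G_W$.

The cocycle $\chi(s_\mu/s_{\mu'})$ defines a line bundle on the projective manifold $Z$. So there are nonzero meromorphic functions $r_\mu$ on $U_\mu$ with $r_\mu/r_{\mu'}=\chi(s_\mu/s_{\mu'})$. The functions
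$$r_\mu(z)\,\chi\big(g/s_\mu(z)\big) \tag{5}$$
then glue on $\Gamma^0$.

In the local model of §4.1, the map $V\to\Gamma|_U$ is proper and bimeromorphic, because $H_W$ is trivial. The factor $\chi(g/s_\mu)$ is a Laurent monomial on $V$. So (5) is meromorphic on $\Gamma$, hence on $Y$. It is nonconstant on the general fibre of the algebraic reduction, which is a contradiction. ∎

**Lemma 4.** *Let $\Sigma$ be pointed, let $Z$ be compact Kähler, and let $\phi:Z\setminus B\to G$ be logarithmic with all periods $a_j$ in $|\Sigma|$. Then $\phi$ extends to a holomorphic map $Z\to G$.*

*Consequently, in any complex moment-angle manifold, every subvariety bimeromorphic to a compact Kähler manifold lies in a leaf of the canonical foliation.*

*Proof.* We may assume $\dim Z>0$. The residue theorem gives $\sum_j a_j\otimes[B_j]=0$ in $\mathfrak g\otimes H^2(Z,\mathbb C)$. Pairing with $\kappa^{\dim Z-1}$, for a Kähler class $\kappa$, gives a relation $\sum v_ja_j=0$ with all $v_j>0$. Since $\Sigma$ is pointed, every $a_j$ is zero. By Lemma 1(b), $\phi$ extends.

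For the second assertion, pass to the smallest orbit closure containing the subvariety. Take a Kähler modification of the subvariety in which the preimage of the boundary is an snc divisor. By Lemma 1(a), the first assertion applies. Then (F2) and (F1) place the subvariety in a coset of $\exp\mathfrak r$. ∎

**Proof of Theorem B.** We first show that each condition is necessary.

If $W\neq0,\mathfrak t$ is admissible, apply Theorem A(1) with $Z$ a point. The closure of $G_W$ is a subvariety, and by (1) it is proper and of positive dimension.

If $\Sigma$ is not pointed, some ray generators $v_j$ satisfy $\sum m_jv_j=0$ with positive integers $m_j$. For distinct $c_j\in\mathbb C$, put
$$\phi(t)=\prod_j(t-c_j)^{m_jv_j}.$$
This is a nonconstant map $\mathbb P^1\setminus\{c_j\}\to G$, compatible for $W=0$. It gives a curve meeting $G$.

An abelian variety has curves through every point.

Conversely, assume (i)–(iii), and let $Y$ meet $G$ with $0<\dim Y<\dim M$. The subspace $W(Y)$ is admissible and different from $\mathfrak t$, so it is zero. By Theorem A and Lemma 4, $Y$ is the image of a holomorphic map from a projective manifold to $G$. By (F2), $G$ has a nontrivial subgroup that is an abelian variety. By (F1) and (i), this subgroup is all of $G$. Then $M=G$, contrary to (iii).

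For the last assertion, note that a proper subvariety of $M_\sigma$ meeting its open orbit has infinitely many translates. ∎

**Proof of Theorem C.** Genericity passes to each $M_\sigma$. Indeed, $\mathfrak r$ and $\mathfrak h$ inject into the quotients by the real and complex spans of $\sigma$, and taking preimages of rational subspaces preserves codimension.

Let $W$ be complex-rational of codimension $c$, with $W\cap\mathfrak r\neq0$. By (1) and genericity, $2m-c=2(m-c)$, so $c=0$. Thus
$$W\text{ complex-rational},\quad W\neq\mathfrak t\quad\Longrightarrow\quad W\cap\mathfrak r=0. \tag{6}$$

*Part (1)* follows from (6) and Lemma 3.

*Part (2).* By (6), an admissible $W\neq\mathfrak t$ is contained in $|\Sigma|$. Since $\Sigma$ is pointed, $W=0$. If $M$ is an abelian variety, its nonzero vector fields have no zeros, so $\Sigma=\{0\}$ and $M$ is a closed orbit. In dimension at least two, genericity excludes this. The same reasoning applies to every $M_\sigma$, and Theorem B gives the result.

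*Part (3).* Let $D_0,\dots,D_n$ be the divisors of $M$, possibly empty, defined by the coordinate hyperplanes. The map $X_\Sigma\to M$ is a bundle with contractible fibres. Hence all the $D_j$ have the same class in $H^2(M,\mathbb Z)$.

We claim that every compact irreducible curve $C\subset M$ meets every $D_j$. Otherwise $C\cdot D_j=0$ for all $j$, so each $D_j$ either contains $C$ or is disjoint from it. Then $C$ lies in a single orbit. By (F2), that orbit, viewed as a group, contains a nontrivial abelian variety. By (F1) and (6), the whole orbit is an abelian variety. This contradicts genericity, since $m\ge2$.

Subvarieties of Moishezon spaces are Moishezon, and positive-dimensional Moishezon spaces contain curves. By induction, a Moishezon subvariety of dimension $p$ therefore meets $D_{j_1}\cap\dots\cap D_{j_k}$ whenever $k\le p$. Some $\delta$ of the divisors $D_j$ have empty intersection. With part (1), this gives $p<\delta$ for every proper subvariety meeting $G$.

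Conversely, for $p<\delta$, a general linear subspace $\mathbb P^p\subset\mathbb P^n$ lies in $X_\Sigma$ and meets $\mathbb T$. Its map to $M$ is finite, because the fibres of $X_\Sigma\to M$ are copies of $\mathbb C^m$. The cones of $\Sigma$ have dimension at most $n-2m$, so
$$p\le\delta-1\le n-2m<\dim M.$$
The image is thus a proper subvariety of dimension $p$ meeting $G$. ∎

**Example.** For a diagonal Hopf surface $M$, we have $L=\mathbb Z^3$ and $m=1$, and the nonzero cones of $\Sigma$ are two coordinate rays. The only possible admissible subspace other than $0$ and $\mathfrak t$ is $\mathfrak r$. So a curve meets $G$ exactly when $\mathfrak r$ is rational, which is the classical criterion for $M$ to be elliptic.

In $M\times M$, the diagonal and the antidiagonal of $\mathfrak t\oplus\mathfrak t$ are both complex-rational, but only the diagonal is admissible. Thus the closed subgroup $\{(g,g^{-1})\}$ has non-analytic closure. This shows that the condition involving the fan cannot be dropped from Theorem A.

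## 6. Proof of Theorem D

Let $P$ be the linear span of $|\Sigma|$, so that $P+\mathfrak r=\mathfrak t$. If $W\supset P$ is complex-rational, then
$$\mathfrak g/\mathfrak g_W=\mathfrak t/W=\mathfrak r/(W\cap\mathfrak r),$$
and $G/G_W$ is a compact complex torus.

If $W$ and $W'$ both give abelian varieties, so does $W\cap W'$, because $G/G_{W\cap W'}\to G/G_W\times G/G_{W'}$ has finite kernel. Hence $W_1$ exists. We have $W_0\subset W_1$ and $W_0\cap\mathfrak r=W_1\cap\mathfrak r$, so $W_0$ is complex-rational.

**Hypersurfaces.** Let $D$ be an effective divisor on $M$. Convolve its current of integration on $G$ with a smooth, nonnegative, compactly supported, $T$-invariant function of integral one. The result is a smooth, closed, semipositive, $T$-invariant $(1,1)$-form $\beta$ on $G$, representing $c_1(\mathcal O(D))|_G$.

On each $T$-orbit, $\beta$ restricts to a constant alternating form $\Omega$ on $\mathfrak t$. This form is the same for all orbits, since they are homotopic. For $a,b\in L$, the number $\Omega(a,b)$ is the value of $c_1(\mathcal O(D))$ on the 2-torus
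$$(s,t)\mapsto s^at^b,\qquad |s|=|t|=1.$$
So it is an integer. If $a\in|\Sigma|$, this map extends to the solid torus $\{|s|\le1,\ |t|=1\}$ with values in $M$, and hence $\Omega(a,b)=0$.

Thus $W_2=\ker\Omega$ is rational and contains $P$. Since $P+\mathfrak r=\mathfrak t$, the space $W_2\cap\mathfrak r$ is the kernel of the semipositive $(1,1)$-form $\Omega|_{\mathfrak r}$. It is therefore complex, and $\Omega$ induces a polarisation of $G/G_{W_2}$. By minimality, $W_1\subset W_2$.

Let $\xi\in W_1\cap\mathfrak r$. Then $\beta(\xi,i\xi)$ vanishes identically on $G$. This function is the convolution of the positive measure $[D](\xi,i\xi)$ with our kernel, so that measure is zero. This means that the vector field $\xi$ is tangent to $D$ at its smooth points in $G$.

The stabiliser of $D$ is a closed complex subgroup, and we have shown that it contains $\exp(W_1\cap\mathfrak r)$. It therefore contains the closure $\exp W_0$, and hence $G_{W_0}$. Applying this to the zero divisors of $f-c$, for all $c\in\mathbb C$, shows that every $f\in\mathbb C(M)$ is $G_{W_0}$-invariant.

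**Generators.** By (1), $H_{W_1}=H_{W_0}$. So
$$G_{W_1}/G_{W_0}=\mathbb T_{W_1}/\mathbb T_{W_0}\cong(\mathbb C^*)^d,\qquad d=\dim W_1-\dim W_0.$$
Let $\chi_1,\dots,\chi_d$ be a basis of its characters.

Since $|\Sigma|\subset W_1$, a splitting $\mathbb T=\mathbb T_{W_1}\times\mathbb T'$ gives $X_\Sigma=X'\times\mathbb T'$, where $X'$ is a toric variety for $\mathbb T_{W_1}$. In particular, $\pi=\pi_{W_1}$ extends to a holomorphic map $M\to A$.

Choose local sections $s_\mu$ of $G\to A$. The function $\chi_i\big(g/s_\mu(\pi(g))\big)$ pulls back to $X'\times\mathbb T'$ as the monomial $\chi_i$ times a locally defined unit depending only on the $\mathbb T'$ coordinate. So it is meromorphic along $M\setminus G$. Since $A$ is projective, construction (5) yields nonzero functions $f_i\in\mathbb C(M)$ with
$$f_i(\lambda x)=\chi_i(\lambda)f_i(x)\qquad\text{for }\lambda\in G_{W_1}.$$

Over a dense Zariski open set $A^\circ\subset A$, the map $\Psi=(\pi,f_1,\dots,f_d)$ sends $G\cap\pi^{-1}(A^\circ)$ onto $A^\circ\times(\mathbb C^*)^d$, and its fibres are the cosets of $G_{W_0}$. In particular, the $f_i$ are algebraically independent over $\mathbb C(A)$.

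Every $f\in\mathbb C(M)$ is constant on the general fibre of $\Psi$. By the theorems of Remmert and Chow, the image of the meromorphic map $(\Psi,f)$ in $A\times(\mathbb P^1)^{d+1}$ is a projective variety. It projects birationally onto $A\times(\mathbb P^1)^d$. Hence
$$\mathbb C(M)=\mathbb C(A)(f_1,\dots,f_d).\qquad ∎$$
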